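\documentclass{amsart}

\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\HD}{HD}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\length}{length}
\newcommand{\hyp}{\mathrm{hyp}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}

\title[Dimension of Julia sets: a short proof]{On hyperbolic dimension of polynomial Julia sets containing a continuum: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Przytycki and Zdunik: a polynomial Julia set which is not totally disconnected has hyperbolic dimension larger than 1, unless the polynomial is conjugate to a power map or to a $\pm$ Chebyshev polynomial.

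The connected case, which goes back to Zdunik, is proved here as well, without limit theorems or cohomological equations. The disconnected case uses neither the connected one nor the solution of the Branner--Hubbard conjecture.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

By a \emph{continuum} we mean a compact connected set with more than one point. A polynomial of degree $d\ge2$ is called \emph{special} if it is complex affine conjugate to $z^d$ or to $\pm T_d$, where $T_d$ is the Chebyshev polynomial, normalized by $T_d(u+u^{-1})=u^d+u^{-d}$.

\medskip

A Julia set containing a continuum has Hausdorff dimension at least 1. Equality holds for special polynomials, whose Julia sets are circles and segments. In their answer to a question of Bishop \cite{bishop}, Przytycki and Zdunik showed that it holds for no other polynomial. The aim of this note is a short proof of their result.

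\begin{theorem}[{\cite[Theorem 2]{PZ}}]\label{thm:dim}
Let $f$ be a polynomial of degree $d\ge 2$ which is not special and whose Julia set $J(f)$ is not totally disconnected. Then
$$\HD(J(f))\ge\HD_{\hyp}(J(f))>1.$$
\end{theorem}

Here $\HD$ is Hausdorff dimension. The hyperbolic dimension $\HD_{\hyp}(J(f))$ is the supremum of $\HD(X)$ over isolated hyperbolic sets $X\subset J(f)$. These are the compact sets with $f(X)\subset X$ on which some iterate has derivative of modulus larger than 1, and which contain every forward orbit staying close enough to them.

As in \cite{PZ}, we work with the sums
$$
Z_n(x):=\sum_{y\in f^{-n}(x)}\frac1{|(f^n)'(y)|}.
$$
A general form of Bowen's formula, recalled in Section~\ref{basic}, reduces Theorem~\ref{thm:dim} to the following statement.

\begin{theorem}\label{thm:growth}
Under the assumptions of Theorem~\ref{thm:dim}, for every $x\in J(f)$,
$$\limsup_{n\to\infty}\frac1n\log Z_n(x)>0 .$$
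\end{theorem}

The proof of Theorem~\ref{thm:dim} in \cite{PZ} rests on two deep results. The first is the dichotomy for boundaries of basins and of repelling boundary domains, due to Zdunik \cite{Z1,Z2} and Przytycki \cite{P06}. It is obtained from limit theorems for Birkhoff sums when their variance is positive, and from a cohomological equation when it is zero. The second is the Branner--Hubbard conjecture, proved by Qiu and Yin \cite{QY} and by Kozlovski and van Strien \cite{KS}, which supplies a periodic non-trivial component. Components that are analytic arcs then need a separate argument. Recently Gao and Xu \cite{GX} established the dichotomy for Hausdorff dimension of all connected rational Julia sets. For attracting basins, and so for polynomials, they rely on \cite{P06}.

None of these results is used below. For connected $J(f)$, treated in Section~\ref{connected}, we apply the inequality of arithmetic and geometric means to $Z_n$. It shows that either $Z_n>1$ on all of $J(f)$ for some $n$, or the equipotentials have bounded length. In the second case a rescaling shows that the B\"ottcher map is a Laurent polynomial. For disconnected $J(f)$, treated in Section~\ref{disconnected}, we replace periodicity by a much weaker fact: the orbit of a continuum misses some puzzle piece. This leads to an inequality $Z_N\ge\varepsilon(Z_0+\dots+Z_{N-q})$, which forces exponential growth.

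\medskip

{\bf Remark.} Several ingredients have precedents. The last inequality is a variant of the counting of inverse branches in \cite{PZ}, which follows Inoquio-Renteria and Rivera-Letelier \cite{IR}. Gao and Xu also turn a local gain in $Z_n$ into exponential growth, for rotation domains, and they pass from $\HD_{\hyp}\le1$ to rigidity without limit theorems, for parabolic basins. The product formula in Lemma~\ref{lem:amgm} is a finite version of the Manning--Przytycki formula for the Lyapunov exponent \cite{Man,P85}. The statement of Lemma~\ref{lem:rigid} is known from \cite{Z1}; our proof by rescaling at a typical point is in the spirit of \cite{May,BD}. The length--area estimate and the bound on the degree of a first entry in Section~\ref{disconnected} are standard in the puzzle technique originating in \cite{BH}.

\section{Basic notions and reduction to Theorem~\ref{thm:growth}}\label{basic}

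An affine conjugacy does not affect the sums $Z_n$, so we assume that $f$ is monic. Write $J=J(f)$, let $K$ be the filled-in Julia set, and let $A_\infty=\C\setminus K$. We use the following classical facts, see \cite{CG}. The set $A_\infty$ is connected, and its boundary $J$ is perfect and completely invariant. The set $J$ is connected if and only if all critical points of $f$ lie in $K$. Every open set meeting $J$ is mapped over $J$ by some iterate of $f$.

The Green function $G=\lim d^{-n}\log^+|f^n|$ is non-negative and subharmonic in $\C$. It vanishes on $K$, satisfies $G\circ f=dG$, and $G(z)=\log|z|+o(1)$ at infinity. The probability measure $\mu=\frac1{2\pi}\Delta G$ is the harmonic measure on $J$ seen from infinity.

Preimages are counted with multiplicity, and $1/0=\infty$. Then $Z_n:\C\to(0,\infty]$ is continuous, $Z_0=1$, and the chain rule gives
\begin{equation}\label{chain}
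Z_{n+m}(x)=\sum_{y\in f^{-n}(x)}\frac{Z_m(y)}{|(f^n)'(y)|}.
\end{equation}
The integral of $Z_n$ along a smooth simple curve $\gamma$ is the length of $f^{-n}(\gamma)$.

We need two general theorems, valid for every polynomial of degree $d\ge2$. The first is the equality of tree and hyperbolic pressures, combined with Bowen's formula for hyperbolic sets.

\begin{thmA}[\cite{P99}, {\cite[Theorem A]{PRS}}; see also {\cite[Section 12.5]{PU}}]
There is a set $E$ with $\HD(E)=0$ such that if $\limsup_{n\to\infty}\frac1n\log Z_n(x)>0$ for some $x\in J\setminus E$, then $\HD_{\hyp}(J)>1$.
\end{thmA}

\begin{thmB}[Brolin \cite{Bro}, Lyubich \cite{Lyu}]
For every continuous $h:J\to\mathbb R$, the averages $d^{-n}\sum_{y\in f^{-n}(x)}h(y)$ converge to $\int h\,d\mu$, uniformly in $x\in J$.
\end{thmB}

If $J$ is not totally disconnected, it contains a continuum, so $J\not\subset E$. Thus Theorem~\ref{thm:dim} follows from Theorem~\ref{thm:growth} and Theorem A.

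\section{Proof of Theorem~\ref{thm:growth} for connected Julia sets}\label{connected}

In this section $J$ is connected. If $\lambda:=\min_J Z_n>1$ for some $n$, then \eqref{chain} gives $Z_{kn}\ge\lambda^k$ on $J$ for all $k$, and Theorem~\ref{thm:growth} holds. So it is enough to prove

\begin{proposition}\label{prop:connected}
If $J$ is connected and $\min_J Z_n\le1$ for every $n$, then $f$ is special.
\end{proposition}

Let $\phi:\{|w|>1\}\to A_\infty$ be the conformal B\"ottcher map, so that
\begin{equation}\label{bottcher}
f(\phi(w))=\phi(w^d),\qquad \phi(w)=w+O(1)\ \text{ as } w\to\infty .
\end{equation}
Let $\sigma$ be the normalized length on the unit circle $\T$. The radial limits $\phi(\zeta)\in J$ exist for $\sigma$-a.e.\ $\zeta$, and $\mu=\phi_*\sigma$. We use two facts on Hardy spaces, see \cite[Theorems 2.2, 3.11 and 3.16]{Dur}.
\begin{itemize}
\item[(H1)] A univalent holomorphic function on the disc belongs to $H^p$ for all $p<1/2$.
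\item[(H2)] Suppose that $\phi'\in H^1$, that is, $\int|\phi'(r\zeta)|\,d\sigma(\zeta)$ stays bounded as $r\searrow1$. Then $\phi$ extends continuously to $\T$ and is absolutely continuous there. At a.e.\ $\zeta\in\T$ the derivative $\phi'$ has a finite non-zero non-tangential limit $\phi'(\zeta)$, which is also the derivative of $\phi|_\T$.
\end{itemize}

Put $\kappa:=\max\{1,\diam K\}$. The key estimate holds at every point of $J$, however the critical orbits are placed.

\begin{lemma}\label{lem:amgm}
For all $x\in J$ and $n,m\ge0$,
$$
\log Z_{n+m}(x)\ge-\log\kappa+\frac1{d^n}\sum_{y\in f^{-n}(x)}\log Z_m(y).
$$
In particular $Z_n\ge1/\kappa$ on $J$.
\end{lemma}

\begin{proof}
The polynomial $p=f^n$ is monic of degree $N=d^n$. Write $p'(z)=N\prod_{j=1}^{N-1}(z-c_j)$. All critical values $p(c_j)$ lie in $K$, so
$$
\prod_{p(y)=x}|p'(y)|=N^N\prod_{j=1}^{N-1}\prod_{p(y)=x}|y-c_j|
=N^N\prod_{j=1}^{N-1}|x-p(c_j)|\le(N\kappa)^N .
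$$
Now apply the inequality of arithmetic and geometric means to the $N$ terms of \eqref{chain}. (If one of them is infinite, there is nothing to prove.) The last assertion is the case $m=0$.
\end{proof}

\begin{lemma}\label{lem:hardy}
If $\min_J Z_n\le1$ for every $n$, then $\phi'\in H^1$.
\end{lemma}

\begin{proof}
Fix $m\ge1$ and put $u:=\log^+(\kappa Z_m)$. By Lemma~\ref{lem:amgm}, $u=\log(\kappa Z_m)$ on $J$. For each $n$ choose $x_n\in J$ with $Z_{n+m}(x_n)\le1$. By the same lemma, the average of $u$ over $f^{-n}(x_n)$ is at most $2\log\kappa$. Applying Theorem B to $\min\{u,T\}$ and then letting $T\to\infty$, we get
\begin{equation}\label{mean}
\int u\,d\mu\le2\log\kappa .
\end{equation}

Next we carry this bound into $A_\infty$. There $f^m$ has no critical values, so $Z_m$ is locally a finite sum of moduli of holomorphic functions. Hence $u$ is subharmonic in $A_\infty$. It vanishes near infinity, where $Z_m\to0$. Estimating the Poisson kernel, we obtain for $|w|=2$ and $1<r<2$
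\begin{equation}\label{poisson}
u(\phi(w))\le\frac{2+r}{2-r}\int u(\phi(r\zeta))\,d\sigma(\zeta).
\end{equation}
We may let $r\to1$ under the integral. Indeed,
$$Z_m(x)\le C_m\Big(1+\sum_v|x-v|^{-1}\Big),$$
where $v$ runs over the critical values of $f^m$, and each $1/(\phi-v)$ is univalent in $\{|w|>1\}\cup\{\infty\}$. By (H1), the functions $\zeta\mapsto Z_m(\phi(r\zeta))$ are bounded in $L^{1/4}(\sigma)$. So the integrands in \eqref{poisson} are bounded in $L^2(\sigma)$, and they converge a.e.\ to $u(\phi(\zeta))$.

Thus \eqref{mean} and \eqref{poisson} give $u\le6\log\kappa$, hence $Z_m\le\kappa^5$, on the curve $\Gamma:=\phi(\{|w|=2\})$. Consequently
$$
\length\phi\big(\{|w|=2^{1/d^m}\}\big)=\length f^{-m}(\Gamma)=\int_\Gamma Z_m\,|dx|\le\kappa^5\length\Gamma
$$
for all $m$. The integral means of $\phi'$ are monotone in the radius, so $\phi'\in H^1$.
\end{proof}

\begin{lemma}\label{lem:rigid}
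If $\phi'\in H^1$, then $f$ is special.
\end{lemma}

\begin{proof}
\emph{Step 1. A point at which $G$ is Lipschitz.}
Let $S$ be the set of $a\in\C$ with $\sup_{r>0}\mu(\D(a,r))/r=\infty$. For any $M$, the set $S$ is covered by discs $\D(a,r)$ of measure larger than $Mr$. The radii of disjoint such discs add up to at most $1/M$, so $S$ has zero length by Vitali's covering lemma. An absolutely continuous curve has zero derivative at almost every parameter that it sends into a given set of zero length. So by (H2) there is $\zeta\in\T$ at which $\phi'$ has a finite non-zero non-tangential limit and $a:=\phi(\zeta)\notin S$.

Let $\mu(\D(a,r))\le Mr$ for all $r>0$. Since $G(a)=0$, Jensen's formula shows that the mean of $G$ over $\partial\D(a,r)$ is $\int_0^r\mu(\D(a,s))\,ds/s\le Mr$. As $G\ge0$, the Poisson inequality with $r=2|z-a|$ gives
\begin{equation}\label{lipschitz}
G(z)\le6M|z-a|\qquad\text{for all } z\in\C .
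\end{equation}

\emph{Step 2. Rescaling.}
Put $\tau:=\zeta\phi'(\zeta)\ne0$ and $g_n(t):=f^n(a+\tau t/d^n)$. By \eqref{lipschitz} and $G\circ f^n=d^nG$, we have $G(g_n(t))\le M'|t|$ with $M'=6M|\tau|$. Hence
\begin{equation}\label{type}
|g_n(t)|\le \mathrm{const}\cdot e^{M'|t|}\qquad\text{for all } t\in\C \text{ and all } n .
\end{equation}
Along a subsequence, $g_n$ converges locally uniformly to an entire function $g$, and $\zeta^{d^n}\to\eta\in\T$. If $\operatorname{Re}t>0$, the points $\zeta e^{t/d^n}$ approach $\zeta$ non-tangentially, so $\phi(\zeta e^{t/d^n})=a+\tau t_n/d^n$ with $t_n\to t$. By \eqref{bottcher}, $g_n(t_n)=\phi(\zeta^{d^n}e^t)$, and in the limit
$$
g(t)=\phi(\eta e^t)\qquad\text{for }\operatorname{Re}t>0 .
$$
Therefore $g$ has period $2\pi i$, and this formula extends $\phi$ holomorphically to $\C\setminus\{0\}$. By \eqref{type}, $\phi$ has at most a pole at $0$. So $\phi$ is a Laurent polynomial, and $f(\phi(w))=\phi(w^d)$ for all $w\ne0$.

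\smallskip

\emph{Step 3. Identification of $f$.}
If there is no pole at $0$, then $\phi(w)=w+b$, and $f$ is affine conjugate to $w^d$. Otherwise $\phi(w)\sim\beta w^{-k}$ as $w\to0$, with $k\ge1$ and $\beta\neq0$. For small $w\ne0$ we can then write $\phi(w)=\phi(\psi(w))$ with $|\psi(w)|>1$, where $\psi$ is holomorphic, $\psi(w)\sim\beta w^{-k}$ and $\psi(w^d)=\psi(w)^d$. It follows that $\beta^{d-1}=1$, and that $\theta(w):=w^k\psi(w)/\beta$ satisfies $\theta(0)=1$ and $\theta(w^d)=\theta(w)^d$. If $\theta-1$ had a zero of finite order $j$ at $0$, this identity would give $dj=j$. So $\theta\equiv1$, and
$$\phi(w)=\phi(\beta w^{-k})$$
near $0$, hence for all $w\ne0$. As $w\to\infty$, the two sides grow like $|w|$ and $|w|^{k^2}$. Thus $k=1$ and $\phi(w)=w+b+\beta/w$.

Choose $\alpha$ with $\alpha^2=\beta$; then $\alpha^{d-1}=\pm1$. Putting $w=\alpha u$ in \eqref{bottcher}, we get
$$
f\big(b+\alpha(u+u^{-1})\big)=b\pm\alpha(u^d+u^{-d}).
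$$
So $f$ is affine conjugate to $\pm T_d$.
\end{proof}

Lemmas~\ref{lem:hardy} and~\ref{lem:rigid} together prove Proposition~\ref{prop:connected}.

\section{Proof of Theorem~\ref{thm:growth} for disconnected Julia sets}\label{disconnected}

The remaining case of Theorem~\ref{thm:growth} is contained in

\begin{proposition}\label{prop:disconnected}
If $J$ is disconnected and contains a continuum $C$, then $Z_n(x)$ grows at least exponentially in $n$, for every $x\in J$.
\end{proposition}

Choose $R$ such that $|f(z)|\ge2|z|$ for $|z|\ge R/2$, and put $D:=\D(0,R)$. Then $f^{-1}(D)\subset\D(0,R/2)$ and $K=\bigcap_n f^{-n}(D)$. The components of $f^{-n}(D)$ are called \emph{pieces of depth $n$}. They meet $J$, and they are simply connected by the maximum principle. If two pieces intersect, the deeper one is contained in the other. The map $f$ sends each piece of depth $n+1$ properly onto a piece of depth $n$. For a piece $Q$ of depth $n$, let $\deg Q$ be the degree of $f^n:Q\to D$. By the Riemann--Hurwitz formula, the degree of a proper map between pieces is one more than the number of its critical points, counted with multiplicity.

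Let $U_n$ be the piece of depth $n$ containing $C$. For $x\in D$ consider the part of $Z_n(x)$ which comes from $U_n$:
$$
Y_n(x):=\sum_{y\in U_n\cap f^{-n}(x)}\frac1{|(f^n)'(y)|}.
$$
For $R/2<r<R$ we have
\begin{equation}\label{length}
\int_{|x|=r}Y_n(x)\,|dx|\ge\diam C .
\end{equation}
Indeed, the integral is the length of $U_n\cap f^{-n}(\{|x|=r\})$. This set contains the boundary of the component of $f^{-n}(\D(0,r))$ containing $C$, and that boundary is connected and has diameter at least $\diam C$.

\begin{lemma}\label{lem:miss}
Some piece $Q$ is disjoint from $\bigcup_{n\ge0}f^n(C)$.
\end{lemma}

\begin{proof}
First, $\deg U_n\to\infty$. To see this, integrate \eqref{length} over $r$ and put $A:=\{R/2<|x|<R\}$. Two applications of the Cauchy--Schwarz inequality and a change of variables give
$$
\Big(\frac R2\diam C\Big)^2\le\area(A)\iint_AY_n^2\le\area(A)\cdot\deg U_n\cdot\area(f^{-n}(A)).
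$$
The sets $f^{-n}(A)$ are pairwise disjoint subsets of $D$, so their areas tend to $0$.

Second, there are arbitrarily deep pieces of bounded degree. Since $J$ is disconnected, $f^k(c)\notin D$ for some critical point $c$ and some $k\ge1$. Let $m\ge k$. The $d^{m-k}$ points of $f^{-(m-k)}(c)$ are critical for $f^m$ and lie outside $f^{-m}(D)$. So, summing over the pieces $Q$ of depth $m$,
$$
\sum_Q\deg Q=d^m,\qquad \sum_Q(\deg Q-1)\le d^m-1-d^{m-k}.
$$
Hence there are more than $d^{m-k}$ such pieces, and one of them has $\deg Q<d^k$. Fix such a piece $Q$, with $m$ so large that $\deg U_\ell\ge2^{d-1}d^k$ for all $\ell\ge m$.

Suppose that $f^n(C)$ meets $Q$, with $n\ge0$ minimal. Then $f^n(U_{m+n})=Q$. The pieces $Q_j:=f^j(U_{m+n})$, $0\le j\le n$, are pairwise disjoint. Otherwise $Q_i\subset Q_j$ for some $i<j$, and then $f^{n-j+i}(C)\subset f^{n-j}(Q_j)=Q$, contrary to the choice of $n$. So the numbers $e_j$ of critical points of $f$ in $Q_j$ add up to at most $d-1$, and
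$$
\deg U_{m+n}=\deg Q\cdot\prod_{j<n}(1+e_j)<2^{d-1}d^k .
$$
This contradicts the choice of $m$.
\end{proof}

Fix $Q$ as in Lemma~\ref{lem:miss}, and let $m\ge1$ be its depth. Let $W_k$ be the union of the pieces of depth $k$ which meet $\bigcup_{n\ge0}f^n(C)$. Then
\begin{equation}\label{W}
U_k\subset W_k,\qquad W_{k+1}\subset W_k,\qquad f(W_{k+1})\subset W_k,\qquad W_m\cap Q=\emptyset .
\end{equation}

\begin{lemma}\label{lem:disc}
There are a disc $B\subset Q$ centered at a point of $J$ and a number $\delta>0$ such that $Y_n\ge\delta$ on $B$ for all $n\ge0$.
\end{lemma}

\begin{proof}
By \eqref{W}, the set $X:=\bigcap_kW_k$ satisfies $f(X)\subset X\subset K\setminus Q$. Also by \eqref{W}, every critical value of $f^n|_{U_n}$ has the form $f^k(c)$, where $1\le k\le n$ and $c\in W_k$ is a critical point of $f$. If $c\in X$, this value lies in $X$. If $c\notin X$, then $c\in W_k$ for only finitely many $k$. So the critical values of all the maps $f^n|_{U_n}$ lie in $X\cup F$, for one finite set $F$.

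The open sets $D\setminus K$ and $Q$ are connected, and they intersect because $Q$ meets $J$. Hence
$$\Omega:=\big((D\setminus K)\cup Q\big)\setminus F$$
is a domain, and it contains none of these critical values. On every disc in $\Omega$, all inverse branches of $f^n|_{U_n}$ are thus well defined and univalent. Koebe's distortion theorem, applied along chains of discs, gives $\max_LY_n\le C_L\min_LY_n$ for each compact $L\subset\Omega$, with $C_L$ independent of $n$.

Take for $L$ the union of a circle $\{|x|=r\}$ missing $F$, with $R/2<r<R$, and a closed disc $\overline B\subset Q\setminus F$ centered at a point of $J$. Such a disc exists because $J$ is perfect. The lemma now follows from \eqref{length}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:disconnected}]
Let $x\in J$. We may assume that $x$ is not a critical value of any iterate, since otherwise $Z_n(x)=\infty$ for large $n$. Choose $q\ge1$ with $f^q(B)\supset J$, and put $\Lambda:=\max_J|(f^q)'|$. For $N\ge q$ and $0\le n\le N-q$ let
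$$
I_n:=\{y\in f^{-N}(x):\ y\in U_n,\ f^n(y)\in B\}.
$$
Every point of $f^{-(N-q-n)}(x)$ has a preimage under $f^q$ in $B\cap J$. So, by Lemma~\ref{lem:disc},
$$
\sum_{y\in I_n}\frac1{|(f^N)'(y)|}
=\sum_{z\in B\cap f^{-(N-n)}(x)}\frac{Y_n(z)}{|(f^{N-n})'(z)|}
\ge\frac\delta\Lambda\,Z_{N-q-n}(x).
$$
If $y\in I_{n'}$ and $n'\ge n+m$, then $f^n(y)\in W_m$ by \eqref{W}, so $y\notin I_n$. Thus each $y$ belongs to at most $m$ of the sets $I_n$. Summing over $n$, and putting $\varepsilon:=\delta/(m\Lambda)$ and $S_N:=Z_0(x)+\dots+Z_N(x)$, we obtain
$$
Z_N(x)\ge\varepsilon S_{N-q}.
$$
It follows that $S_N\ge S_{N-q}+Z_N(x)\ge(1+\varepsilon)S_{N-q}$. Since $S_0=1$, we conclude that $Z_N(x)\ge\varepsilon(1+\varepsilon)^{\lfloor N/q\rfloor-1}$ for all $N\ge q$.
\end{proof}

This completes the proof of Theorem~\ref{thm:growth}, and with it the proof of Theorem~\ref{thm:dim}.

\section{Final remarks and questions}\label{final}

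\noindent COMMENT 1. \ Our argument concerns the whole Julia set. It does not recover \cite[Theorem 1]{PZ}, which describes the individual components and includes their eventual periodicity. Also, Lemma~\ref{lem:amgm} uses the factorization of $(f^n)'$, so Section~\ref{connected} does not apply as it stands to polynomial-like maps or to the more general domains of \cite{P06}.

\medskip

\noindent COMMENT 2. \ The converse of Proposition~\ref{prop:connected} holds too. If $J$ is a circle or a segment, then $\int_JZ_n\,|dx|=\length J$, so $\min_JZ_n\le1$. Hence a polynomial with connected Julia set is non-special if and only if $\min_JZ_n>1$ for some $n$. Our proof gives no bound for this $n$.

\smallskip

{\bf Question.} Can the least such $n$ be bounded explicitly in terms of $d$ and the distance from $f$ to the special polynomials?

\end{document}
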